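\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{corI}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title[Continuity of Floer homology by a maximum principle]
{Continuity of Floer homology for non-compact Lagrangian submanifolds
by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oh's theorem that the Floer homology of two
non-compact Lagrangian submanifolds is canonically invariant under
Hamiltonian isotopies along which their intersection stays compact. The
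isomorphism is the ordinary continuation map with a slowly moving boundary.
The only estimate at infinity is an elementary maximum principle, applied to
a pluri-subharmonic function plus a small square that separates the two
boundary conditions. No growth condition on the Hamiltonian is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Floer homology $HF(L,L_0)$ of two Lagrangian submanifolds of a symplectic
manifold $(P,\omega)$ is built \cite{F1} from the strips
$u:\R\times[0,1]\to P$ with
\begin{equation}\label{static}
\partial_\tau u+J\partial_t u=0,\qquad u(\tau,0)\in L,\quad u(\tau,1)\in L_0 .
\end{equation}
To compare it with $HF(L,L_1)$ along a Hamiltonian isotopy $\{L_s\}$, Oh
\cite{O1} let the upper boundary move:
\begin{equation}\label{moving}
\partial_\tau u+J\partial_t u=0,\qquad u(\tau,0)\in L,\quad
u(\tau,1)\in L_{\rho(\tau)} .
\end{equation}
In the non-compact case the solutions must be kept in a compact set. For
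\eqref{static} one applies the maximum principle to $\varphi\circ u$, where
$\varphi$ is an exhausting pluri-subharmonic function \cite{EHS}. For
\eqref{moving} the motion adds a term proportional to $\rho'$ to the normal
derivative of $\varphi\circ u$, and the argument survives only if this term
has the right sign. It has no sign in the basic example, the conormal bundles
of a moving submanifold. This caused a gap in \cite{O2}, and the theorem below
was formulated in \cite{O3} to close it.

As in \cite{O3}, Lagrangian submanifolds are proper and are exact or monotone;
see (M) in \S3. We call a pair $(L,\{L_s\})$ \emph{Legendrian at infinity} if,
outside a compact set, $L$ and $L_s$ cut the level sets of an exhausting
strictly pluri-subharmonic function transversely and in Legendrian
submanifolds. The function may depend on $s$ (Definition \ref{leg}).

\begin{thmI}
Let $(P,\omega)$ be Weinstein at infinity, let $L$ be a Lagrangian
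submanifold, and let $\LL=\{L_s\}_{0\le s\le1}$ be a Hamiltonian isotopy with
$L_0$ and $L_1$ transverse to $L$. Suppose that $\bigcup_s L\cap L_s$ is
compact and that $(L,\LL)$ is Legendrian at infinity. Then there is an
isomorphism
\[
h_\LL:HF(L,L_0)\to HF(L,L_1),
\]
induced by a chain map, which is canonical in the following sense.
\begin{enumerate}
\item It is independent of all auxiliary choices. It is unchanged by a homotopy
of $\LL$ with fixed ends, if the resulting two-parameter family satisfies the
same hypotheses.
\item If $\LL$ is divided into $\LL'$ and $\LL''$ at some $L_s$ transverse to
$L$, then $h_\LL=h_{\LL''}\circ h_{\LL'}$.
\item It is the identity if $\LL$ is constant, and the usual continuation map
if $\LL$ is compactly supported.
\end{enumerate}
\end{thmI}

The condition at infinity in \cite[Lemma 4.5, Theorems 4.6 and 6.2]{O3} is
that the Hamiltonian be homogeneous of degree one and that the Lagrangian
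submanifolds be transverse to the level sets of $\varphi$. Transversality alone
does not give the Legendrian intersections used in the maximum principle there,
and Oh later corrected it to the requirement that the ends be conic
\cite[end of \S2]{O4}. The corrected statement is a special case of Theorem I
(Proposition \ref{conic}). Asymptotically conic ends are covered as well
(Proposition \ref{asym}), and this gives all three kinds of deformation used
in \cite[\S7]{O3}.

\begin{corI}
Let $S$ be a closed submanifold of a closed manifold $M$, let $\{S_s\}$ be an
isotopy of closed submanifolds transverse to $S$, and let $\{f_s\}$ be a smooth
family of functions on $M$. A Hamiltonian isotopy $\{L_s\}$ of exact Lagrangian
submanifolds of $T^*M$ that agrees with $\{\nu^*S_s+df_s\}$ outside a compact
set induces a canonical isomorphism $HF(\nu^*S,L_0)\to HF(\nu^*S,L_1)$.
\end{corI}

Here non-transverse pairs are first perturbed on a compact set, as usual. The
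case $S=M$ is the isomorphism that was missing in \cite{O2}.

Several approaches to the theorem are known. The one outlined in \cite{O3}
suspends the isotopy to a cobordism in $P\times T^*\R$ and uses a singular
Lagrangian boundary condition. In \cite{O4} Oh returns to \eqref{moving}. He
proves an energy bound, a derivative bound and then a $C^0$-bound for small
conic isotopies, and subdivides. Nadler (\cite{N1}, \cite[\S3.5]{N2}) reduces
to compactly supported motions by means of Sikorav's area estimates \cite{Si}.
See also \cite[Lemma 5.11]{KhSe}. The shortest treatment we know is that of
Ganatra, Pardon and Shende \cite[Lemma 3.21]{GPS} for exact conic ends. In
outline, one factors the isotopy into an ambient one and a compactly supported
one. The ambient isotopy moves $J$ at infinity, so the difficulty passes to the
independence of $HF$ from $J$ on the end. That in turn rests on energy bounds,
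bounded geometry and the monotonicity lemma for holomorphic curves.

Our proof does not suspend, subdivide, cut off or factor the isotopy, it keeps
$J$ fixed at infinity, and its $C^0$-estimate involves no energy. Since $L$ is
disjoint from all the $L_s$ at infinity, there is a function $g$ which there
equals $-1$ near $L$ and $2$ near the $L_s$. We apply the maximum principle to
\[
\varphi(u)+\e\,(t-g(u))^2 .
\]
For small $\e$ this is strictly subharmonic. The square adds $-2\e$ to the
outward normal derivative on \emph{both} sides of the strip, which outweighs
any sufficiently slow motion of the boundary. The rest is Floer theory in a
compact set.

The use of small or slow deformations for this problem goes back at least to
\cite{O4}. Counting only the solutions in an isolating neighborhood is Floer's
idea \cite{F2}. Adding a function of the domain variable to the radial function
is a familiar device in maximum principles; see for instance \cite{Z}. The
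ingredient for which we know no precedent is the term $(t-g(u))^2$, which turns
disjointness at infinity into a sign.

\section{Slow deformations and $C^0$-estimates}

Fix a compatible almost complex structure $J$, with its metric, and put
$d^ck=dk\circ J$. A function $k$ is \emph{strictly pluri-subharmonic} if
$-dd^ck(v,Jv)>0$ for $v\neq0$. If $u$ is $J$-holomorphic and
$\xi=\partial_\tau u$, then $\partial_tu=J\xi$ and, for every function $k$,
\begin{equation}\label{laplace}
\Delta(k\circ u)=-dd^ck(\xi,J\xi).
\end{equation}

To treat isotopies and their homotopies together, let $B$ be $[0,1]$ or
$[0,1]^2$. A \emph{Hamiltonian family} is a smooth proper map
$\iota:B\times N\to P$ such that each $\iota(b,\cdot)$ is an embedding, with
image $L_b$, and
\[
\iota^*\omega=d\eta,\qquad \eta=\textstyle\sum_iH_i\,db_i
\]
for some functions $H_i$ on $B\times N$. Each $L_b$ is then Lagrangian. The
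main example is $\iota(s,x)=\phi_H^s(x)$ with $x\in N=L_0$.

\begin{defn}\label{leg}
The pair $(L,\{L_b\})$ is \emph{Legendrian at infinity} if there are a
relatively compact open set $U\subset P$ and a smooth proper function
$\varphi:B\times P\to[0,\infty)$ such that, for every $b$ and at every point of
$P\setminus U$,
\begin{itemize}
\item[(i)] $\varphi_b$ is strictly pluri-subharmonic;
\item[(ii)] $L$ and $L_b$ are transverse to the level sets of $\varphi_b$, and
$d^c\varphi_b$ vanishes on their intersections with these level sets.
\end{itemize}
\end{defn}

The Weinstein hypothesis enters only through (i). By (ii), the restriction of
$d^c\varphi_b$ to $L$ or to $L_b$ is a continuous multiple of that of
$d\varphi_b$. Hence over each compact subset of $P\setminus U$ there is a
constant $A$ with
\begin{equation}\label{tangent}
|d\varphi_b(Jv)|\le A\,|d\varphi_b(v)|\qquad
\text{for $v$ tangent to $L$ or to $L_b$.}
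\end{equation}

From now on $(L,\{L_b\})$ is Legendrian at infinity and $\bigcup_bL\cap L_b$ is
compact. We enlarge $U$ to contain this set. The closed sets $L\setminus U$ and
$\bigcup_bL_b\setminus U$ are then disjoint, so there is a smooth function
\[
g:P\to[-1,2],\qquad g=-1\ \text{ near } L\setminus U,\qquad
g=2\ \text{ near }\textstyle\bigcup_bL_b\setminus U .
\]
Call a path $\rho:\R\to B$ \emph{$\delta$-slow} if $|\rho'|\le\delta$ and
$|\rho''|\le\delta$.

\begin{lem}\label{key}
For every compact $C\subset P$ there are $\e\in(0,\frac14)$ and $\delta>0$ with
the following property. Let $\rho$ be $\delta$-slow, and let $u$ solve
\eqref{moving} on a relatively open subset of $\R\times[0,1]$, with values in
$C\setminus U$. Then
\[
\Phi_\e(\tau,t)=\varphi_{\rho(\tau)}(u(\tau,t))+\e\,\bigl(t-g(u(\tau,t))\bigr)^2
\]
has no local maximum, either in the interior or on the boundary.
\end{lem}

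\begin{proof}
Write $\Phi_\e=\Phi+\e w^2$, where $w=t-g(u)$, so that $|w|\le2$. Put
$b=\rho(\tau)$ and $\xi=\partial_\tau u$, and assume $\delta\le1$. The positive
constants $c_0$, $A$ and those implicit in $O(\delta)$ come from the
compactness of $B\times(C\setminus U)$ and of $\iota^{-1}(C)$. They do not
depend on $u$, $\rho$, $\e$ or $\delta$.

\emph{Interior points.} By \eqref{laplace} and the chain rule,
\[
\Delta\Phi=-dd^c\varphi_b(\xi,J\xi)+O(\delta)(1+|\xi|)
\ \ge\ c_0|\xi|^2-A\delta\,(1+|\xi|^2).
\]
The error term comes only from the dependence of $\varphi_b$ on $b$. Using
\eqref{laplace} for $g$ and the inequality $2(1-y)^2\ge1-2y^2$, we also get
\[
\Delta(w^2)=2|\nabla w|^2+2w\Delta w
\ \ge\ 2\bigl(1-dg(J\xi)\bigr)^2-4\,|dd^cg(\xi,J\xi)|\ \ge\ 1-A|\xi|^2 .
\]
Fix $\e\in(0,\frac14)$ with $(A+1)\e\le c_0$. Then
\[
\Delta\Phi_\e\ \ge\ (\e-A\delta)(1+|\xi|^2).
\]
This is positive when $\delta<\e/A$, so there is no interior local maximum.

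\emph{Boundary points.} Suppose that $(\tau,1)$ is a local maximum. Near this
point $w=t-2$, so $\partial_\tau\Phi=\partial_\tau\Phi_\e=0$ at the point, and
hence $d\varphi_b(\xi)=O(\delta)$. Differentiating
$u(\tau,1)=\iota(\rho(\tau),\gamma(\tau))$, where $\gamma$ is a path in $N$,
gives $\xi=v+O(\delta)$ with $v$ tangent to $L_b$. Thus
$d\varphi_b(v)=O(\delta)$, and \eqref{tangent} gives
\[
\partial_t\Phi=d\varphi_b(J\xi)=d\varphi_b(Jv)+O(\delta)=O(\delta).
\]
Therefore $\partial_t\Phi_\e=-2\e+O(\delta)$, which is negative for small
$\delta$. But $\partial_t\Phi_\e\ge0$ at a local maximum on $t=1$.

At a local maximum on $t=0$ we have $w=t+1$ and $\xi\in TL$. The same
computation gives $\partial_t\Phi_\e=2\e+O(\delta)>0$, whereas
$\partial_t\Phi_\e\le0$ there.
\end{proof}

Let $R$ be the maximum of $\varphi$ on $B\times\overline U$, and consider the
compact set
\[
K=\{x\in P\mid \varphi_b(x)\le R+1\text{ for some }b\in B\}.
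\]

\begin{thm}\label{confine}
Let $C$ be compact, let $\delta$ be as in Lemma \ref{key}, and let $\rho$ be
$\delta$-slow. Let $u:\R\times[0,1]\to C$ be a smooth map that satisfies the
boundary conditions of \eqref{moving}, is $J$-holomorphic on
$u^{-1}(P\setminus\overline U)$, and takes values in $U$ for $|\tau|$ large.
Then the image of $u$ lies in $K$.
\end{thm}

\begin{proof}
Otherwise $\Phi_\e>R+1$ somewhere. On $u^{-1}(\overline U)$, whose complement
is bounded, we have $\Phi_\e\le R+4\e<R+1$. So $\Phi_\e$ attains its maximum in
the open set $u^{-1}(P\setminus\overline U)$, contrary to Lemma \ref{key}.
\end{proof}

Note that $K$ does not depend on $C$. A constant path is $\delta$-slow for
every $\delta$, so \emph{all} strips with fixed boundary conditions that join
intersection points lie in $K$. For a slowly moving boundary, a strip that
leaves $K$ must leave $C$ as well. This gap is all we need.

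\section{Construction of chain maps}

We make the usual topological assumption \cite{O1}, which has nothing to do
with infinity.
\begin{itemize}
\item[(M)] There is $\kappa\ge0$ such that symplectic area equals $\kappa$
times Maslov index on discs with boundary on $L$ or on $L_0$, and on annuli
with one boundary component on each. The same holds on spheres, with $2c_1$ as
the index. If $\kappa>0$, the minimal Maslov numbers are at least $3$.
\end{itemize}
Exact pairs satisfy (M) with $\kappa=0$. By Stokes' theorem (M) passes from
$L_0$ to every $L_b$. Minimal Maslov number $2$ suffices for everything below,
provided the Floer differentials square to zero. Coefficients are in $\Z_2$.
Our moduli spaces are unions of components of the usual ones, so gradings and
coherent orientations carry over whenever they exist.

For $L_b$ transverse to $L$, the complex $CF(L,L_b)$ is generated by
$L\cap L_b$. Its differential counts rigid solutions of \eqref{static} for a
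regular family $J^b=\{J^b_t\}$ that equals $J$ outside a compact set
\cite{FHS,O1,KhSe}. We enlarge $U$ to contain that set. All these strips lie in
$K$, so the complex is defined as in the compact case.

Fix a compact set $C$ whose interior contains $K$, and take $\delta$ from Lemma
\ref{key}. Let $L_a$ and $L_b$ be transverse to $L$. A \emph{datum} from $a$ to
$b$ consists of
\begin{itemize}
\item a $\delta$-slow path $\rho$, equal to $a$ for $\tau\ll0$ and to $b$ for
$\tau\gg0$;
\item compatible almost complex structures $J_{\tau,t}$, equal to $J$ outside
$U$, to $J^a_t$ for $\tau\ll0$ and to $J^b_t$ for $\tau\gg0$;
\item a compactly supported function $F$ on $\R\times(0,1)\times U$, which
serves only to achieve regularity.
\end{itemize}
Slow paths exist, since any path with these ends can be stretched, and they
form a convex set. Hence any two data are joined by a path of data. For
$x\in L\cap L_a$ and $y\in L\cap L_b$, let $\MM(x,y)$ be the set of solutions
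of
\begin{equation}\label{cont}
\left\{\begin{array}{l}
\partial_\tau u+J_{\tau,t}\bigl(\partial_tu-X_{F_{\tau,t}}(u)\bigr)=0,\\[2pt]
u(\tau,0)\in L,\quad u(\tau,1)\in L_{\rho(\tau)},\quad
u(-\infty)=x,\quad u(+\infty)=y
\end{array}\right.
\end{equation}
\emph{whose image lies in $C$}. By Theorem \ref{confine} they all lie in $K$.

We quote three standard facts \cite{F1,F2,O1}; see also \cite[\S\S8--9]{Se}.
They concern solutions in a compact set and do not involve the rest of $P$.
\begin{itemize}
\item[(F1)] \emph{Regularity.} The linearization of \eqref{cont} is Fredholm.
Suppose $F$ is varied freely on an open set that meets the graph of each
solution under consideration. Then these solutions are regular for generic $F$.
The same holds for paths of data.
\item[(F2)] \emph{Compactness.} A sequence of solutions with bounded energy and
values in a compact set has a subsequence converging to a broken solution with
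disc and sphere bubbles. The index is additive, each bubble contributing its
Maslov index.
\item[(F3)] \emph{Gluing.} A regular once-broken solution without bubbles can
be glued. The glued solutions are exactly the solutions near the broken one,
and their images converge to its image.
\end{itemize}

The energy bound needed in (F2) is the one from the compact case.

\begin{lem}\label{energy}
The elements of $\MM(x,y)$ of index at most $1$ have bounded energy
$\iint|\partial_tu|^2$. The bound is uniform over data for which the length of
$\rho$ and $\iint\sup_P|X_F|^2$ are bounded.
\end{lem}

\begin{proof}
Equation \eqref{cont} gives
$\iint|\partial_tu|^2\le2\int u^*\omega+\iint|X_F(u)|^2$, so it suffices to
bound the area. Compare $u$ with one fixed solution $u_0$ having the same
limits, possibly for another datum. Their upper boundaries lift to a loop
$\sigma$ in the compact set $\iota^{-1}(K)$. Deform $\sigma$ linearly into
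$\{0\}\times N$, where $\eta$ vanishes. The image of this deformation under
$\iota$ has area $\pm\int_\sigma\eta$. Together with $u$ and $u_0$ it forms an
annulus as in (M), of Maslov index $\ind u-\ind u_0$. Hence
\[
\int u^*\omega\le\int u_0^*\omega+\kappa\,(\ind u-\ind u_0)
+\Bigl|\int_\sigma\eta\Bigr| .
\]
The last term is at most a constant times the sum of the lengths of the two
paths in $B$.
\end{proof}

Let $n(x,y)$ be the number of elements of $\MM(x,y)$ of index $0$, and put
\[
h_{ab}(x)=\sum_y n(x,y)\,y .
\]

\begin{prop}\label{chain}
For a generic datum, $h_{ab}:CF(L,L_a)\to CF(L,L_b)$ is a well-defined chain
map. Its chain homotopy class is independent of the datum and of $U$,
$\varphi$, $g$, $C$ and $\delta$.
\end{prop}

\begin{proof}
We check that (F1)--(F3) apply to $\MM$ in index at most $1$.

A path in $K\setminus U$ from $L$ to $\bigcup_bL_b$ has length at least some
$\ell>0$. So $\int_0^1|\partial_tu|^2dt\ge\ell^2$ whenever $u(\tau,\cdot)$
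misses $U$. By Lemma \ref{energy} there is $T$, valid for all small changes of
$F$, such that every solution meets $U$ at a point with $|\tau|<T$. Thus (F1)
applies, with $F$ varied on $(-T,T)\times(0,1)\times U$.

Lemma \ref{energy} allows us to use (F2), and the limits again lie in $K$. A
bubble has positive area, so by (M) it has index at least $2$. It would leave a
strip of negative index, which regularity forbids.

Finally, consider a solution obtained by (F3) from an element of $\MM$ and a
strip of either differential. Both pieces lie in $K$, and $K$ lies in the
interior of $C$. So the glued solution belongs to $\MM$.

It follows that $n(x,y)$ is finite, and that the ends of the one-dimensional
part of $\MM$ are exactly the terms of $\partial h_{ab}+h_{ab}\partial$. Hence
$h_{ab}$ is a chain map. For a generic path of data the same three checks apply
in index at most $0$. A bubble would now leave a strip of index at most $-2$,
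which does not occur in a generic one-parameter family. The solutions of index
$-1$ therefore define a chain homotopy between the maps at the two ends of the
path.

Let $U',\varphi',g',C',\delta'$ be a second set of choices, giving $K'$. Take a
regular datum that is perturbed only over $U\cap U'$. Choose its path $\rho$ to
be slow enough for both sets of choices, and also for both versions of Theorem
\ref{confine} with the compact set $C\cup C'$. Every solution in $C\cup C'$
then lies in $K\cap K'$, so the two moduli spaces coincide.
\end{proof}

\section{Composition rule and constant isotopies}

We also write $h_{ab}$ for the induced map on homology.

\begin{thm}\label{compose}
If $L_a$, $L_b$ and $L_c$ are transverse to $L$, then
$h_{bc}\circ h_{ab}=h_{ac}$. Moreover $h_{aa}$ is the identity when the same
$J^a$ is used at both ends.
\end{thm}

\begin{proof}
Join a regular datum from $a$ to $b$ and one from $b$ to $c$ by a long neck on
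which $\rho=b$. The result is a datum from $a$ to $c$, because the joined path
is still $\delta$-slow. The bound of Lemma \ref{energy} does not depend on the
length of the neck. As the neck grows, (F2) and the index count above show that
solutions of index $0$ in $K$ converge to pairs of such solutions, one for each
datum. Conversely, (F3) glues each pair to a unique solution, which lies in
$C$. So for a long neck the joined datum defines $h_{bc}\circ h_{ab}$, and
Proposition \ref{chain} gives the first claim.

For the second, take $\rho=a$, $J_{\tau,t}=J^a_t$ and $F=0$. The equation is
regular and invariant under translation in $\tau$, so its solutions of index
$0$ are the constant strips.
\end{proof}

In particular, the maps $h_{aa}$ for different $J^a$ identify the corresponding
groups $HF(L,L_a)$ coherently.

\begin{proof}[Proof of Theorem I]
Take $B=[0,1]$ and put $h_\LL=h_{01}$. By Theorem \ref{compose} it has the
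inverse $h_{10}$ and satisfies (2).

If $\LL$ is constant, then \eqref{cont} does not depend on $\rho$, and so
$h_\LL$ is the identity. If $\LL$ is compactly supported, let $U$ contain the
support and take $\varphi_s=\varphi_0$. All terms involving $\delta$ in the
proof of Lemma \ref{key} then vanish. So every solution lies in $K$, whatever
$\rho$ is, and $h_\LL$ is the usual map. This proves (3).

Independence of the choices is Proposition \ref{chain}. For a homotopy of
isotopies take $B=[0,1]^2$. By Theorem \ref{compose}, the two routes along the
edges from $(0,0)$ to $(1,1)$ give the same map. Two opposite edges are
constant isotopies, so the other two induce the same map. This proves (1).
\end{proof}

\section{Conic ends and conormal bundles}

It remains to check Definition \ref{leg} in the standard examples. Let the end
of $P$ be $[1,\infty)\times Q$, with $(Q,\alpha)$ a closed contact manifold,
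$\lambda=r\alpha$ and $\omega=d\lambda$. Let $J$ be of contact type there, that
is, invariant under dilations of $r$ and satisfying $d^cr=-\lambda$. Extend $r$
to a smooth non-negative function which is less than $1$ off the end. Since
$-dd^cr=\omega$, it is strictly pluri-subharmonic on the end.

\begin{prop}\label{conic}
Let $L$ and $L_0$ be conic at infinity, and let $L_s=\phi_H^s(L_0)$, where $H$
is homogeneous of degree one outside a compact set. Then $(L,\LL)$ is
Legendrian at infinity. If each $L\cap L_s$ is compact, so is their union.
\end{prop}

\begin{proof}
Far out the flow of $H$ commutes with dilations. So $L$ and all the $L_s$ are
cones outside one compact set. A Lagrangian cone is transverse to the level
sets of $r$, and $\lambda$ vanishes on it. Thus $\varphi_s=r$ works. Two cones
that meet have non-compact intersection, which gives the last claim.
\end{proof}

Call $\{L_b\}$ \emph{asymptotically conic} if its dilates by $1/R$ converge, as
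$R\to\infty$, to the cones over a smooth family of closed Legendrian
submanifolds $\Lambda_b\subset Q$. We require $C^\infty$ convergence on
$\{1\le r\le2\}$, uniformly in $b$.

\begin{prop}\label{asym}
Let $L$ and $\{L_b\}$ be asymptotically conic, with limits $\Lambda$ and
$\Lambda_b$, and suppose that $\Lambda\cap\Lambda_b=\emptyset$ for all $b$.
Then $\bigcup_bL\cap L_b$ is compact and $(L,\{L_b\})$ is Legendrian at
infinity.
\end{prop}

\begin{proof}
Use the dilation-invariant metric $r^{-1}\omega(\cdot,J\cdot)$, for which
$J\,TL_b$ is the normal bundle of $L_b$. By the convergence there is $\theta>0$
such that, for $r$ large, the points $\exp_x(Jv)$ with $v\in T_xL_b$ and
$|v|<\theta$ form a tubular neighborhood of $L_b$. It is disjoint from the
corresponding neighborhood of $L$, which gives the first claim. The tubular
coordinates have bounded derivatives, uniformly in $b$.

Let $\chi$ equal $1$ near $0$ and vanish on $[\theta/2,\infty)$. Define
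\[
\psi_b(\exp_x(Jv))=\chi(|v|)\,\lambda_x(v),
\]
extended by zero, and define $\psi$ for $L$ in the same way. For $v\in TL_b$ we
have $d\psi_b(v)=0$ and $d\psi_b(Jv)=\lambda(v)$, and likewise for $L$. Put
$\varphi_b=r+\psi+\psi_b$, cutting off the last two terms where $r$ is not
large. Far out on $L$ and on $L_b$ we then have $d^c\varphi_b=0$ and
$d\varphi_b=dr\ne0$, which is (ii).

Since $\lambda$ vanishes on the limiting cones, $\psi$ and $\psi_b$ are $o(r)$
together with their first two derivatives. So $\varphi$ is proper, and
$-dd^c\varphi_b(v,Jv)=(1+o(1))\,r|v|^2$, which is (i).
\end{proof}

\begin{proof}[Proof of the Corollary]
Dilation by $1/R$ takes $\nu^*S_s+df_s$ to $\nu^*S_s+R^{-1}df_s$, which
converges to $\nu^*S_s$. Since $S_s$ is transverse to $S$, the conormal bundles
$\nu^*S$ and $\nu^*S_s$ meet only in the zero section. Now apply Proposition
\ref{asym} and Theorem I.
\end{proof}

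\section{Further discussions}

For conic isotopies the restriction to $C$ in the definition of $\MM$ is
automatic, so that slow motion gives a $C^0$-bound for all solutions of
\eqref{cont}. Indeed, choose $Q$ so far out that the Lagrangian submanifolds
are disjoint cones on $\{r\ge1\}$, take $g$ invariant under dilations there,
and put $U=\{r<1\}$ and $C=\{r\le4\}$. Suppose that a solution with
$\delta$-slow $\rho$ has $m=\max r\circ u>4$. Then
$r\circ u+\frac m4\e\,(t-g(u))^2$ attains its maximum at a point where
$r\circ u>3m/4$. Dilating $u$ by $4/m$ near that point contradicts Lemma
\ref{key}.

For asymptotically conic ends, Oh constructs the isomorphism in \cite{O4} as an
inverse limit, and asks whether it comes from a chain map
\cite[Question 1.3]{O4}. Under the hypotheses of Proposition \ref{asym}, the
count of solutions of \eqref{cont} gives a canonical chain homotopy equivalence
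directly. We have not compared it with his limit, and we do not treat the
weaker notions of convergence that he allows.

\begin{thebibliography}{KhSe}

\bibitem[EHS]{EHS} Eliashberg, Y., Hofer, H. and Salamon, D., {\it Lagrangian
intersections in contact geometry}, Geom. Funct. Anal. {\bf 5} (1995),
244--269.

\bibitem[F1]{F1} Floer, A., {\it Morse theory for Lagrangian intersections},
J. Differential Geom. {\bf 28} (1988), 513--547.

\bibitem[F2]{F2} Floer, A., {\it Symplectic fixed points and holomorphic
spheres}, Comm. Math. Phys. {\bf 120} (1989), 575--611.

\bibitem[FHS]{FHS} Floer, A., Hofer, H. and Salamon, D., {\it Transversality in
elliptic Morse theory for the symplectic action}, Duke Math. J. {\bf 80}
(1995), 251--292.

\bibitem[GPS]{GPS} Ganatra, S., Pardon, J. and Shende, V., {\it Covariantly
functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES
{\bf 131} (2020), 73--200.

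\bibitem[KhSe]{KhSe} Khovanov, M. and Seidel, P., {\it Quivers, Floer
cohomology, and braid group actions}, J. Amer. Math. Soc. {\bf 15} (2002),
203--271.

\bibitem[N1]{N1} Nadler, D., {\it Microlocal branes are constructible sheaves},
Selecta Math. {\bf 15} (2009), 563--619.

\bibitem[N2]{N2} Nadler, D., {\it Springer theory via the Hitchin fibration},
Compos. Math. {\bf 147} (2011), 1635--1670; arXiv:0806.4566.

\bibitem[O1]{O1} Oh, Y.-G., {\it Floer cohomology of Lagrangian intersections
and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. {\bf 46} (1993),
949--994; Addendum, ibid. {\bf 48} (1995), 1299--1302.

\bibitem[O2]{O2} Oh, Y.-G., {\it Symplectic topology as the geometry of action
functional I}, J. Differential Geom. {\bf 46} (1997), 499--577.

\bibitem[O3]{O3} Oh, Y.-G., {\it Floer homology and its continuity for
non-compact Lagrangian submanifolds}, Turkish J. Math. {\bf 25} (2001),
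103--124; arXiv:math/0011116.

\bibitem[O4]{O4} Oh, Y.-G., {\it Unwrapped continuation invariance in
Lagrangian Floer theory: energy and $C^0$ estimates}, arXiv:0910.1131.

\bibitem[Se]{Se} Seidel, P., Fukaya Categories and Picard--Lefschetz Theory,
European Math. Soc., Z\"urich, 2008.

\bibitem[Si]{Si} Sikorav, J.-C., {\it Some properties of holomorphic curves in
almost complex manifolds}, in Holomorphic Curves in Symplectic Geometry, Progr.
Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem[Z]{Z} Zhang, Z., {\it On the wrapped Fukaya category and the loop
space of Lagrangians in a Liouville manifold}, arXiv:2004.05902.

\end{thebibliography}

\end{document}
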